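\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thrm}[lem]{Theorem}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}

\title{Lens space surgeries and arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rasmussen's bound $|r|\le 4g+3$ for the slope of a
lens space surgery on a nontrivial knot of genus $g$. Reidemeister torsion
turns the surgery into an arithmetic progression modulo $p$, and the bound
follows by estimating the length of an interval which contains it.
\end{abstract}

\maketitle

\section{Introduction}

For a knot $K\subset S^3$ of genus $g(K)$ and a rational number $r=p/q$, we
write $K_r$ for the result of $r$--surgery on $K$. Goda and Teragaito
\cite{GT} conjectured that $|r|\le 4g(K)-1$ whenever $K$ is hyperbolic and
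$K_r$ is a lens space. Rasmussen \cite{Ras} obtained a version of this bound
which holds without hyperbolicity, and our purpose is to give a simpler proof
of his result.

\begin{tm}\label{main}
If $K\subset S^3$ is nontrivial and $K_r$ is a lens space, then
\[ |r|\le 4g(K)+3. \]
\end{tm}

\noindent In fact we show that $|p/q|\le 2d+2+1/q$, where $d\le 2g(K)$ is the
breadth of the Alexander polynomial. For every $q\ge1$, the $(2,2g+1)$ torus
knot has a lens space surgery which attains this bound \cite{Moser}.

Several proofs of Theorem~\ref{main} are known. The original one combines the
Heegaard Floer exact triangle with a Fr{\o}yshov inequality, estimates for
Dedekind sums and a computer check. McCoy \cite{McCoy} extended the bound to
alternating surgeries using changemaker lattices, which rest on correction
terms and Donaldson's theorem. Baker \cite{Baker} proved the upper bound of
Goda and Teragaito by a long analysis of intersection graphs, and Baker, Kegel
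and McCoy \cite{BKM} lowered it to $3g(K)+4$. The shortest argument we know of
is due to Schmalian and Sivek \cite[Proposition 3.5]{SS}. It treats hyperbolic
knots, using the fact that L--space knots are fibered with right-veering
monodromy, together with the theory of essential laminations. To reach
Theorem~\ref{main} from there, one also needs the classification of lens space
surgeries on torus and satellite knots.

The proof below consists of a classical torsion computation and two
elementary lemmas about polynomials. It treats all slopes and all geometric
types of knot together, and does not need the cyclic surgery theorem. Its one
non-classical ingredient is the surgery characterization of the unknot
\cite{KMOS}, which Rasmussen also quotes. We need it only to exclude knots with
trivial Alexander polynomial.

The torsion computation is not new. Proposition~\ref{torsion} is a form of a
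congruence of Kadokami and Yamada \cite{KY}, and Ichihara, Saito and Teragaito
\cite{IST} found a formula of the same shape for doubly primitive knots. For
integral surgeries, Lemma~\ref{small} has a counterpart in work of Tange
\cite{Tange}, who obtained it by other means. What we add is the estimate of
Lemma~\ref{spread} and the observation that these facts already imply the
theorem. Section~\ref{outline} reduces Theorem~\ref{main} to two propositions,
which are proved in sections~\ref{sec:torsion} and~\ref{sec:arith}.

Fractions $p/q$ are in lowest terms with $q\ge1$, and $\cong$ denotes an
orientation preserving diffeomorphism. We normalize the Alexander polynomial
$\Delta$ of $K$ so that $\Delta\in\Z[t]$, $\Delta(0)\ne0$ and $\Delta(1)=1$.
Its degree $d$ is at most $2g(K)$, since $\Delta$ can be computed from a
Seifert matrix of size $2g(K)$. For $n\ge1$ we put
\[ [n]=1+t+\dots+t^{n-1}. \]

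\section{Outline of proof}\label{outline}

Let $Y=K_{p/q}$ be a lens space with $p\ge3$. The group $H_1(Y)\cong\Z/p$ is
generated by the meridian $\mu$ of $K$. It is also generated by the core of
either solid torus in a genus one Heegaard splitting of $Y$. We order and
orient the two cores so that their classes are $a\mu$ and $b\mu$, with
\[ 1\le a\le b\le p/2. \]
Both $a$ and $b$ are prime to $p$.

\subsection{The Alexander polynomial}
We can compute the Reidemeister torsion of $Y$ from the surgery description or
from the Heegaard splitting. In section~\ref{sec:torsion} we compare the
answers and obtain the following.

\begin{prop}\label{torsion}
We have $abq\equiv\pm1 \pmod p$, and there is an integer $m\ge0$ such that
\[ \Delta(t)\,[a]\equiv\sum_{j=0}^{a-1}t^{m+jb} \pmod{t^p-1}. \]
\end{prop}

\subsection{The inequality}
The left-hand side of this congruence has degree $d+a-1$, while the exponents
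on the right turn out to be almost evenly spaced modulo $p$ when $q=1$. Thus
$d$ cannot be too small. Section~\ref{sec:arith} proves a precise statement,
valid for all $q$, which involves no topology.

\begin{prop}\label{arith}
Let $f\in\Z[t]$ have degree $d$, with $f(1)=1$. Let $p,q,a,b,m$ be integers
with $p>2d$, $q\ge1$, $m\ge0$ and $2\le a\le b\le p/2$. Suppose that
$abq\equiv\pm1\pmod p$ and
\begin{equation}\label{cong}
f(t)\,[a]\equiv\sum_{j=0}^{a-1}t^{m+jb} \pmod{t^p-1}.
\end{equation}
Then $p/q\le 2d+2+1/q$.
\end{prop}

\subsection{The unknot}
The hypothesis $a\ge2$ comes from the nontriviality of $K$, by way of the
following theorem of Kronheimer, Mrowka, Ozsv\'ath and Szab\'o.

\begin{thrm}[{\cite[Theorem 1.1]{KMOS}}]\label{kmos}
Let $U$ be the unknot. If $K_r\cong U_r$ for some $r\in\Q$, then $K=U$.
\end{thrm}

\begin{lem}\label{unknot}
If $a=1$, then $K$ is the unknot.
\end{lem}

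\begin{proof}
Take the Heegaard solid torus whose core is homologous to $\mu$, and identify
it with the exterior of $U$, preserving orientation. This gives
$Y\cong U_{p/q'}$ for some integer $q'$ (possibly negative), with $\pm\mu$
corresponding to the meridian of $U$. In $p/q$--surgery on any knot in $S^3$,
the meridian has self-linking number $-q/p\in\Q/\Z$. Hence
$q'\equiv q\pmod p$. Twisting along a disk bounded by $U$ now shows that
$Y\cong U_{p/q}$, and Theorem~\ref{kmos} applies.
\end{proof}

\subsection{Proof of the theorem}
Let $K$ be nontrivial, and let $K_{p/q}$ be a lens space. After passing to the
mirror image if necessary, we have $p\ge0$. We claim that
\[ p/q\le 2d+2+1/q. \]
This is clear if $p\le 2d+2$. Otherwise $p\ge3$ and $p>2d$, and
Lemma~\ref{unknot} gives $a\ge2$. By Proposition~\ref{torsion}, the polynomial
$f=\Delta$ satisfies the hypotheses of Proposition~\ref{arith}, and the claim
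follows. Since $d\le2g(K)$ and $q\ge1$, we conclude that $p/q\le4g(K)+3$.
\qed

\medskip
\noindent{\bf Remark.} If $a=1$ and $p>2d$, then Proposition~\ref{torsion}
forces $\Delta=1$. So when $\Delta\ne1$, Lemma~\ref{unknot} can be omitted,
and the proof uses no Floer homology at all.

\section{Reidemeister torsion}\label{sec:torsion}

\subsection{Preliminaries}
We work over the ring $R=\Q[t]/([p])$. It is a product of cyclotomic fields,
in which $t^p=1$, and $t^n-1$ is a unit whenever $n$ is prime to $p$. For
$x,y\in R$, we write $x\doteq y$ if $x=\pm t^m y$ for some $m\geq 0$.

Let $M$ be a compact $3$--manifold with a homomorphism from $H_1(M)$ to the
group of powers of $t$. Call $M$ \emph{acyclic} if its cellular chain complex
with twisted coefficients in $R$ is acyclic. In this case its Reidemeister
torsion $\tau(M)\in R^\times$ is a topological invariant, well defined up to
$\doteq$. (The factor $\pm t^m$ comes from ordering, orienting and lifting
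cells, so it is the same in every field factor of $R$.) We use three standard
formulas; see \cite{Mil62,Mil66,Tur}. In the first two, $n$ is prime to $p$.

\begin{enumerate}
\item[(i)] A solid torus whose core maps to $t^n$ is acyclic, with torsion
$(t^n-1)^{-1}$.
\item[(ii)] Suppose $M$ is a Dehn filling of $E$, and the core of the filling
maps to $t^n$. Then $M$ is acyclic if and only if $E$ is, and in that case
$\tau(M)\doteq\tau(E)\,(t^n-1)^{-1}$.
\item[(iii)] If the exterior $E$ of $K$ is acyclic for the homomorphism
$\mu\mapsto t$, then $\tau(E)\doteq\Delta(t)\,(t-1)^{-1}$.
\end{enumerate}

For (i), the solid torus collapses to a circle. For (ii), the pair $(M,E)$ has
one $2$--cell and one $3$--cell, and torsion is multiplicative. In both cases
the only boundary map is multiplication by $t^n-1$. Formula (iii) is Milnor's:
in the $2$--complex of a Wirtinger presentation, every edge has boundary $t-1$,
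and deleting one edge from the boundary matrix of the faces leaves a square
matrix with determinant $\pm t^m\Delta(t)$.

To return from $R$ to polynomials, we evaluate at $t=1$. Suppose that
$F,G\in\Z[t]$ are equal in $R$. Since $[p]$ is monic, $F-G=[p]\,h$ for some
$h\in\Z[t]$. Therefore
\begin{equation}\label{eval}
F(1)\equiv G(1)\pmod p,
\end{equation}
and if $F(1)=G(1)$, then $h(1)=0$, so that $F\equiv G\pmod{t^p-1}$.

\subsection{Proof of Proposition~\ref{torsion}}
Map $H_1(Y)$ to $R^\times$ by $\mu\mapsto t$. Applying (i) and (ii) to the
Heegaard splitting, we see that $Y$ is acyclic and
\[ \tau(Y)\doteq (t^a-1)^{-1}(t^b-1)^{-1}. \]
The core of the surgery torus is isotopic to a curve on the boundary of the
knot exterior which meets the slope $p/q$ once. Suitably oriented, it therefore
has class $c\mu$, where $c\ge1$ and $cq\equiv1\pmod p$. By (ii) and (iii),
\[ \tau(Y)\doteq\Delta(t)\,(t-1)^{-1}(t^c-1)^{-1}. \]
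Comparing the two expressions gives
\begin{equation}\label{compare}
\Delta(t)\,[a]\,[b]\doteq[c].
\end{equation}
By \eqref{eval} we have $ab\equiv\pm c\pmod p$, and hence
$abq\equiv\pm1\pmod p$.

It follows that $t^c-1\doteq t^{ab}-1$, so $[c]\doteq[ab]$. Dividing
\eqref{compare} by the unit $[b]$, we find that
\[ \Delta(t)\,[a]=\pm t^m\,\frac{t^{ab}-1}{t^b-1}
   =\pm\sum_{j=0}^{a-1}t^{m+jb} \]
in $R$, for some $m\ge0$. If the sign were negative, \eqref{eval} would give
$p\mid 2a$, which is impossible because $p\ge3$ and $a$ is prime to $p$. So the
sign is positive. Both sides then take the value $a$ at $t=1$, and they are
congruent modulo $t^p-1$. \qed

\section{Arithmetic progressions}\label{sec:arith}

Throughout this section we assume the hypotheses of Proposition~\ref{arith}.
For $0\le j\le a-1$, let $n_j\in\{0,\dots,p-1\}$ be the residue of $m+jb$
modulo $p$. The polynomial $f(t)\,[a]$ has degree $d+a-1<p$, so \eqref{cong}
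becomes an equality in $\Z[t]$:
\[ f(t)\,[a]=t^{n_0}+t^{n_1}+\dots+t^{n_{a-1}}. \]
In particular,
\begin{equation}\label{range}
0\le n_j\le d+a-1\qquad\text{for all }j.
\end{equation}

\subsection{Two estimates}

\begin{lem}\label{small}
$a\le d+1$.
\end{lem}

\begin{proof}
For $d\le n\le a-1$, the coefficient of $t^n$ in $f(t)\,[a]$ is the sum of all
the coefficients of $f$, which is $1$. So if $a\ge d+2$, both $d$ and $d+1$
occur among the $n_j$. At most one of them is $n_{a-1}$, and hence
$d\le n_j\le a-1$ for some $j<a-1$. Since $a\le b\le p/2$, we have
\[ d+a\le n_j+b\le p-1. \]
Thus $n_{j+1}=n_j+b\ge d+a$, contradicting \eqref{range}.
\end{proof}

\begin{lem}\label{spread}
$(a-1)\,p\le aq\,(d+a-1)+(a-1)$.
\end{lem}

\begin{proof}
Write $abq\equiv\epsilon\pmod p$ with $\epsilon=\pm1$, and consider the $a$
integers
\[ x_j=aq\,(n_j-m)-\epsilon j\qquad(0\le j\le a-1). \]
They are multiples of $p$, because $n_j-m\equiv jb\pmod p$. They are distinct,
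because $x_j\equiv-\epsilon j\pmod a$. So the largest and the smallest differ
by at least $(a-1)p$. By \eqref{range}, they differ by at most
$aq(d+a-1)+(a-1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{arith}}
Set $k=a-1$. The hypothesis $a\ge2$ and Lemma~\ref{small} give $1\le k\le d$.
Hence $(k-1)(d-k)\ge0$, which says that $k+d/k\le d+1$. Dividing the inequality
of Lemma~\ref{spread} by $kq$, we obtain
\[ \frac pq\le\frac{(k+1)(d+k)}{k}+\frac1q
   =d+1+\Bigl(k+\frac dk\Bigr)+\frac1q\le 2d+2+\frac1q. \]
This proves the proposition, and with it Theorem~\ref{main}. \qed

\end{document}
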